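\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}^n(N)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\begin{document}
\title[A universal inequality for the Jacobi spectrum]{A universal inequality for the Jacobi spectrum of embedded minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a closed manifold $N^{n+1}$ of positive Ricci curvature, $3\le n\le 6$, we prove that the Jacobi eigenvalues of every closed, embedded minimal hypersurface satisfy
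$\ell_{p+1}^{\,n-2}\le C\,(\ell_1^{\,n-2}+\dots+\ell_p^{\,n-2})$,
where $\ell_j=(1+\lambda_j^-)^{-1/2}$ and $C$ depends on $N$ alone. In particular, gaps in the negative spectrum are at most polynomial in $p$, and any one eigenvalue determines the maximal curvature up to a factor $C^p$. No bound on volume, index or topology is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a closed Riemannian manifold $(N^{n+1},g)$, write $\MM$ for the set of its closed, connected, smoothly embedded minimal hypersurfaces. A basic problem is to understand how a sequence in $\MM$ can degenerate, and which quantities detect the degeneration. For surfaces in positive Ricci curvature the genus is such a quantity.

\begin{theorem}\cite{CS85}\label{thm:CS}
If $n=2$ and $\Ric_N>0$, the elements of $\MM$ of a given topological type form a smoothly compact set.
\end{theorem}

The hyperspheres of Hsiang \cite{Hsi83} show that topology cannot play this role when $n\ge3$. Its place is taken by the spectrum $\lambda_1\le\lambda_2\le\dots$ of the Jacobi operator. Following the work of Sharp \cite{Sha17} on the Morse index, Ambrozio, Carlotto and Sharp proved the following.

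\begin{theorem}\cite{ACS16}\label{thm:ACS}
Let $2\le n\le6$ and $\Ric_N>0$. For all $p\geq1$ and $\Lambda,\mu\ge0$, the set of $M\in\MM$ with $\Hs^n(M)\le\Lambda$ and $\lambda_p(M)\ge-\mu$ is smoothly compact.
\end{theorem}

Hence, under a volume bound, if $\lambda_1$ tends to $-\infty$ then so does every $\lambda_p$. The theorem says nothing about the relative rates, and locally there is no relation at all. As observed in \cite{ACS16}, a catenoid shrinking inside a Euclidean ball has one very negative eigenvalue and no other negative one. The purpose of this article is to show that on closed hypersurfaces the eigenvalues are tied to each other by a single inequality, which involves neither the volume nor any other feature of $M$.

To state it, set $\lambda^-=\max\{-\lambda,0\}$ and define the \emph{wavelengths} of $M$ by
\[
\ell_j=\ell_j(M)=\bigl(1+\lambda_j^-\bigr)^{-1/2},\qquad 0<\ell_1\le\ell_2\le\dots\le1 .
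\]

\begin{theorem}\label{thm:main}
Let $3\le n\le6$ and let $N^{n+1}$ be a closed Riemannian manifold with $\Ric_N>0$. There is $C=C(N,g)$ such that, for every $M\in\MM$ and every $p\ge1$,
\begin{equation}\label{eq:main}
\ell_{p+1}^{\,n-2}\le C\sum_{j=1}^{p}\ell_j^{\,n-2}.
\end{equation}
\end{theorem}

The number $\ell^{\,n-2}$ is, up to a constant, the capacity of a ball of radius $\ell$ in $\R^n$. Thus \eqref{eq:main} says that a hypersurface can be unstable at small scales, and then stable up to a much larger scale, only if the small instabilities together have the capacity of a ball of the larger size. Like the inequality of Payne, P\'olya and Weinberger \cite{PPW56} for Euclidean domains, it controls each eigenvalue by the preceding ones.

\begin{corollary}\label{cor:ratio}
In the same setting there is $C=C(N,g)$ such that, for all $M\in\MM$ and $p\ge1$,
\[
1+\lambda_p^-\le C\,p^{\frac{2}{n-2}}\,(1+\lambda_{p+1}^-)
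\qquad\text{and}\qquad
1+\lambda_1^-\le C^p\,(1+\lambda_p^-).
\]
\end{corollary}

Indeed, let $m_p$ denote the sum in \eqref{eq:main}. The first inequality follows from $m_p\le p\,\ell_p^{\,n-2}$. For the second, \eqref{eq:main} gives $m_{p+1}\le(1+C)m_p$, so that $\ell_p^{\,n-2}\le m_p\le(1+C)^{p-1}\ell_1^{\,n-2}$.

The same method shows how the geometry of $M$ is governed by any one of its eigenvalues. We write $A$ for the second fundamental form.

\begin{theorem}\label{thm:geom}
In the same setting there is $C=C(N,g)$ such that, for all $M\in\MM$ and $p\ge1$,
\begin{gather}
C^{-1}(1+\lambda_p^-)^{1/2}\le 1+\sup_M|A|\le C^p(1+\lambda_p^-)^{1/2},\label{eq:curv}\\
\Hs^n(M)\le C\Bigl((1+\lambda_p^-)^{1/2}+p^{\frac1{n-2}}\Bigr).\label{eq:vol}
\end{gather}
\end{theorem}

In particular, the volume hypothesis in Theorem \ref{thm:ACS} can be dropped in these dimensions.

\begin{corollary}\label{cor:compact}
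In the same setting, for all $p\ge1$ and $\mu\ge0$ the set $\{M\in\MM:\lambda_p(M)\ge-\mu\}$ is compact for smooth, single-sheeted convergence.
\end{corollary}

The closest earlier results are those of \cite{ACS16,Sha17}. Degenerations with bounded index were analysed in \cite{CKM17,BS18}, and quantitative estimates in terms of index and volume were obtained in \cite{Son23}. Cui and Wang \cite{CuW26} recently proved a gap theorem for $\lambda_1$ in round spheres. We do not know of an earlier inequality of the form \eqref{eq:main}.

The proof is a maximum principle. We attach to each $x\in M$ the radius $r(x)$ of a ball in which $M$ is a single graph. We then minimize the sum of $\log r$ and a large multiple of the potential of the measure $\sum_{j\le p}\ell_j^{\,n-2}|\varphi_j|^2\,d\Hs^n$, where the $\varphi_j$ are the Jacobi eigensections. The potential keeps the minimum point away from the instability. Near that point $M$ must therefore resemble parallel hyperplanes, and positive Ricci curvature forbids this.

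Several ingredients are borrowed. The last step is a local form of Frankel's argument \cite{Fra66}; related computations for the distance between two minimal hypersurfaces appear in \cite{Ilm96,Nee09}. The same principle was used by Howard \cite{How99} to compare cut and focal distances. The heat comparison in Lemma \ref{lem:kernel} adapts ideas of \cite{CLY84,Hui90}. We also rely on the two deep theorems quoted in Section \ref{sec:prelim}.

\begin{remark}
For $n=2$ the inequality \eqref{eq:main} is empty, and we prove nothing for $n\ge7$. The cases $n=5$ and $n=6$ use the preprints \cite{Maz24} and \cite{HLW26}, respectively. We expect the dependence on $p$ in Corollary \ref{cor:ratio} to be optimal, but do not prove this; see Remark \ref{rem:models}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on $3\le n\le6$, $\Ric_N\ge\kappa g$ with $\kappa>0$, and
\[
a=n-2 .
\]
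The letters $C,c$ denote positive constants depending only on $(N,g)$, which may change from line to line. The constants $C_L,c_L$ may also depend on a parameter $L$. The distance $d(x,y)$ and the open balls $B_t(x)$ are those of $N$.

For $M\in\MM$, one-sided or two-sided, the second variation of volume is the form
\[
Q(v,v)=\int_M|\nabla^\perp v|^2-\bigl(|A|^2+\Ric_N(\nu,\nu)\bigr)|v|^2=-\int_M\langle v,Jv\rangle
\]
on sections of the normal bundle. Here $\nu$ is a local unit normal. We fix an $L^2$-orthonormal basis of sections with $J\varphi_j=-\lambda_j\varphi_j$. Clearly
\begin{equation}\label{eq:easy}
\ell_1^{-1}\le C\bigl(1+\sup_M|A|\bigr).
\end{equation}

We use the standard compactness and regularity theory for stationary varifolds \cite{All72,Sim83}, together with the following two results.

\begin{theorem}\cite{Wic14}\label{thm:wic}
Let $V$ be a stationary integral $n$-varifold in $\R^{n+1}$, $2\le n\le6$. If $\reg V$ is stable and $\Hs^{n-1}(\sing V)=0$, then $\sing V=\emptyset$.
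\end{theorem}

\begin{theorem}\label{thm:bern}
For $3\le n\le6$, every complete, connected, two-sided stable minimal hypersurface of $\R^{n+1}$ is a hyperplane.
\end{theorem}

The cases $n=3,4,5,6$ of Theorem \ref{thm:bern} are proved in \cite{CL24}, \cite{CLMS24}, \cite{Maz24} and \cite{HLW26}, respectively.

\medskip

We now define the radius $r$. A \emph{normal geodesic} is a geodesic of $N$ of positive length which starts on $M$, orthogonally to $M$. For $x\in M$ set
\begin{align*}
\varrho(x)&=\sup\{t\in(0,1]:\ |A|\le 1/t\text{ on }M\cap B_t(x)\},\\
h(x)&=\inf\{\text{lengths of normal geodesics ending at }x\},\\
r(x)&=\min\{\varrho(x),h(x)\}.
\end{align*}
The function $\varrho$ is positive and $1$-Lipschitz. Since $M$ has a tubular neighbourhood, $h$ has a positive lower bound. By compactness, $h$ is then lower semicontinuous, and its defining infimum is attained when finite. So $r$ is positive and lower semicontinuous, with $r\le1$ and $r|A|\le1$.

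\begin{lemma}\label{lem:radius}
There is $c_0=c_0(N,g)>0$ such that the following hold for all $M\in\MM$ and $x,y\in M$.
\begin{enumerate}
\item In normal coordinates at $x$, the set $M\cap B_{c_0r(x)}(x)$ is contained in a single graph over $T_xM$ of slope at most one.
\item $r(y)\le C\bigl(r(x)+d(x,y)\bigr)$.
\item For $0<s\le t$ we have $\Hs^n(\{r\ge s\}\cap B_t(x))\le Ct^{n+1}/s$. Also $\Hs^n(\{r\ge s\})\le C/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=r(x)$. Since $|A|\le1/t$ on $M\cap B_t(x)$, there is a small $c_1=c_1(N,g)$ with the following properties. For $y\in M\cap B_{t/2}(x)$, let $D(y)$ be the intrinsic ball of radius $c_1t$ about $y$. Then $D(y)$ is a graph over $T_yM$ of slope at most one. Its boundary lies outside $B_{c_1t/2}(y)$. Finally, no normal geodesic of length at most $c_1t$ has both ends in $D(y)$.

Let $c_0=c_1/10$. We claim that $M\cap B_{2c_0t}(x)\subset D(x)$. Suppose that $y$ belongs to the first set but not to the second. Then $x\notin\overline{D(y)}$, and $d(x,\cdot)$ attains its minimum over $\overline{D(y)}$ at an interior point. A minimizing geodesic from that point to $x$ is a normal geodesic of length less than $2c_0t<h(x)$, which is impossible. This proves the claim and (1).

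If $y\in M\cap B_{c_0t}(x)$, then $\varrho(y)\ge t/2$. Also $h(y)\ge c_0t$, because a shorter normal geodesic ending at $y$ would have both ends in $D(x)$. So for any $x,y\in M$ either $d(x,y)\ge c_0r(x)$ or $r(y)\ge c_0r(x)$. Exchanging $x$ and $y$ gives (2).

For (3), take a maximal $c_0s$-separated subset of $\{r\ge s\}\cap B_t(x)$. It has at most $C(t/s)^{n+1}$ points. The balls of radius $c_0s$ about them cover the set, and by (1) each contains volume at most $Cs^n$ of $M$. The global estimate is obtained in the same way.
\end{proof}

Let $P_\tau$ be the heat semigroup of $M$ acting on functions. It is given by a symmetric, positive kernel of total mass one. The next lemma provides a substitute for the Newtonian kernel which works on all minimal hypersurfaces at once.

\begin{lemma}\label{lem:kernel}
There are $\tau_1>0$ and functions $G_\tau:N\times N\to(0,\infty]$, $0\le\tau\le\tau_1$, depending only on $(N,g)$, with the following properties, where $d=d(x,z)$.
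\begin{enumerate}
\item On every $M\in\MM$ we have $P_\tau\bigl(G_0(\cdot,z)\bigr)\le G_\tau(\cdot,z)$.
\item $G_0\ge c\,d^{-a}$, \ $G_\tau\le C(\sqrt\tau+d)^{-a}$ \ and \ $|\nabla_xG_\tau|\le C(\sqrt\tau+d)^{-a-1}$.
\item If $0\le s\le t\le\sqrt{\tau_1}$ and $d>0$, then $-Ct^2\le G_{s^2}-G_{t^2}\le C\,t\,d^{-a-1}$.
\item If $0<d\le t\le\sqrt{\tau_1}$, then $G_0-G_{t^2}\ge c\,t^{-a}-C$.
\end{enumerate}
Moreover, for all $M\in\MM$ and $x\in M$,
\begin{equation}\label{eq:moment}
P_\tau\bigl(d(x,\cdot)\bigr)(x)\le C\sqrt\tau .
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth, nondecreasing, $1$-Lipschitz function $\chi$ with $\chi(t)=t$ near $0$, which is constant for $t$ beyond half the injectivity radius. Then $\sigma=\chi(d)^2$ is smooth on $N\times N$, with $c\,d^2\le\sigma\le d^2$ and $|\nabla_x\sigma|^2\le4\sigma$. Near the diagonal, $\nabla_x^2\sigma=2g+O(d^2)$. On a minimal hypersurface, $\Delta_M\sigma(\cdot,z)$ is the tangential trace of the ambient Hessian. Hence
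\[
2n-K\sigma\le\Delta_M\sigma\le C
\]
for some $K=K(N,g)>0$. The upper bound gives $P_\tau(\sigma(\cdot,x))(x)\le C\tau$, and \eqref{eq:moment} follows.

For $0<u\le1/(4K)$ put
\[
\beta=\frac1{4u}-K\ge0,\qquad \rho_u=u^{-n/2}\exp(-\beta\sigma+2nKu).
\]
Using $1/(4u^2)=4(\beta+K)^2$, we find
\[
\frac{(\partial_u-\Delta_M)\rho_u}{\rho_u}
\ge\Bigl(-\frac n{2u}+2nK+2n\beta\Bigr)+\sigma\Bigl(\frac1{4u^2}-4\beta^2-K\beta\Bigr)
=\sigma\,(7K\beta+4K^2)\ge0 .
\]
By the maximum principle, $P_\tau\rho_u\le\rho_{u+\tau}$ whenever $u+\tau\le1/(4K)$. Set $\tau_1=1/(8K)$ and
\[
G_\tau=\int_\tau^{\tau+\tau_1}\rho_u\,du .
\]
Then (1) holds. The function $\rho_u$ is comparable to $u^{-n/2}e^{-\sigma/4u}$, and $|\nabla_x\rho_u|\le Cu^{-(n+1)/2}e^{-\sigma/8u}$. Since $n\ge3$, integration in $u$ gives (2). Finally,
\[
G_{s^2}-G_{t^2}=\int_{s^2}^{t^2}\rho_u\,du-\int_{\tau_1+s^2}^{\tau_1+t^2}\rho_u\,du ,
\]
and the last integral lies between $0$ and $Ct^2$. The bound $\rho_u\le Cu^{-1/2}d^{1-n}$ gives (3). The bound $\rho_u\ge c\,t^{-n}$, valid for $t^2/2\le u\le t^2$ and $d\le t$, gives (4).
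\end{proof}

Let $\omega$ be a nonnegative measure on $M$ with bounded density. We write
\[
U^\omega_\tau(x)=\int_MG_\tau(x,z)\,d\omega(z).
\]
The function $U_0^\omega$ is nonnegative, bounded and lower semicontinuous on $M$. Hence $\log r+U^\omega_0$ attains its minimum.

\begin{lemma}\label{lem:average}
For all $x\in M$ and $0\le\tau\le\tau_1$,
\[
\min_M\,(\log r+U_0^\omega)\le\log\bigl(C(r(x)+\sqrt\tau)\bigr)+U^\omega_\tau(x).
\]
\end{lemma}

\begin{proof}
For $\tau=0$ this is clear. For $\tau>0$ the minimum is at most $P_\tau(\log r+U_0^\omega)(x)$. We have $P_\tau U_0^\omega\le U_\tau^\omega$ by Lemma \ref{lem:kernel}(1). By Jensen's inequality $P_\tau\log r\le\log P_\tau r$. Lemma \ref{lem:radius}(2) and \eqref{eq:moment} give $P_\tau r(x)\le C(r(x)+\sqrt\tau)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

For $p\ge0$ define the measure
\[
\mathfrak m_p=\sum_{j=1}^p\ell_j^{\,a}\,|\varphi_j|^2\,d\Hs^n\quad\text{on }M,
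\qquad\text{of total mass}\quad m_p=\sum_{j=1}^p\ell_j^{\,a},
\]
with $\mathfrak m_0=0$. All our results come from one pointwise estimate.

\begin{proposition}\label{prop:key}
There is $\Gamma=\Gamma(N,g)\ge1$ such that, for every $M\in\MM$ and every $p\ge0$ with $m_p\le\Gamma^{-2}$,
\[
r\ge\Gamma^{-1}\,\ell_{p+1}\exp\bigl(-\Gamma\,U_0^{\mathfrak m_p}\bigr)\quad\text{on }M .
\]
\end{proposition}

\begin{proof}
Suppose that the statement fails for $\Gamma=k$, for each positive integer $k$. Let $M=M_k$ and $p=p_k$ be a counterexample. We usually omit the index $k$. Put $\omega=k\,\mathfrak m_p$ and $U_\tau=U_\tau^\omega$. Let $x_0\in M$ minimize $\log r+U_0$, and set $T=r(x_0)$. Since $U_0\ge0$,
\begin{equation}\label{eq:small}
\omega(M)\le\frac1k,\qquad T\le\frac{\ell_{p+1}}{k}\le\frac1k .
\end{equation}
Lemma \ref{lem:average} reads
\begin{equation}\label{eq:min}
\log T+U_0(x_0)\le\log\bigl(C(r(x)+s)\bigr)+U_{s^2}(x),\qquad x\in M,\ 0\le s\le\sqrt{\tau_1}.
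\end{equation}

\smallskip
\noindent\emph{Step 1: growth of $\omega$.} We claim that
\begin{equation}\label{eq:growth}
\omega(B_t(x_0))\le C\,t^a\bigl(1+\log(t/T)\bigr)\qquad\text{for all }t\ge T .
\end{equation}
For $t>\sqrt{\tau_1}$ this follows from $\omega(M)\le1$. Otherwise, parts (3) and (4) of Lemma \ref{lem:kernel} give
\[
U_0(x_0)-U_{t^2}(x_0)\ge c\,t^{-a}\omega(B_t(x_0))-C .
\]
By \eqref{eq:min} with $x=x_0$ and $s=t$, the left side is at most $\log(2Ct/T)$. This proves the claim.

\smallskip
\noindent\emph{Step 2: a local lower bound for $r$.} Fix $L\ge1$ and put $t=LT$. Take $k$ so large that $t\le\sqrt{\tau_1}$. Let $x\in M\cap B_t(x_0)$ and $0\le s\le t$. We split $G_{s^2}(x,z)-G_0(x_0,z)$ as
\[
\bigl[G_{s^2}-G_{t^2}\bigr](x,z)+\bigl[G_{t^2}(x,z)-G_{t^2}(x_0,z)\bigr]+\bigl[G_{t^2}-G_0\bigr](x_0,z).
\]
Write $b(z)=t\,(t+d(x_0,z))^{-a-1}$ and apply Lemma \ref{lem:kernel}. The first term is at most $C(s+d(x,z))^{-a}$ if $z\in B_{2t}(x_0)$, and at most $Cb(z)$ otherwise. The second is at most $Cb(z)$, by the gradient bound. The third is at most $C$. Summing \eqref{eq:growth} over dyadic annuli,
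\[
\int b\,d\omega\le C\sum_{i\ge0}2^{-i}\bigl(1+\log(2^{i+1}L)\bigr)\le C_L .
\]
Inserting these bounds in \eqref{eq:min}, we obtain for all $x\in M\cap B_{LT}(x_0)$ and $0\le s\le LT$
\begin{equation}\label{eq:local}
\log\frac{T}{r(x)+s}\le C_L+C\int_{B_{2LT}(x_0)}\frac{d\omega(z)}{(s+d(x,z))^a}.
\end{equation}

\smallskip
\noindent\emph{Step 3: a local volume bound.} We show that, for $k$ large,
\begin{equation}\label{eq:area}
\Hs^n\bigl(M\cap B_{LT}(x_0)\bigr)\le C_LT^n .
\end{equation}
For $x\in M\cap B_{LT}(x_0)$, let $\pi_x$ be the probability measure $f\mapsto P_{T^2}f(x)$. By \eqref{eq:moment} there is $L_0=L_0(N,g)$ such that $\pi_x(B_{L_0T}(x))\ge3/4$. Set $L'=L+L_0$ and
\[
W(y)=\int_{B_{2L'T}(x_0)}d(y,z)^{-a}\,d\omega(z).
\]
Parts (1) and (2) of Lemma \ref{lem:kernel}, together with \eqref{eq:growth}, give
\[
\int W\,d\pi_x\le CT^{-a}\omega(B_{2L'T}(x_0))\le C_L .
\]
Thus $\pi_x(\{W\le4C_L\})\ge3/4$. By \eqref{eq:local}, applied with $L'$ and $s=0$, the set $B_{L'T}(x_0)\cap\{W\le4C_L\}$ is contained in
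\[
E=B_{L'T}(x_0)\cap\{r\ge c_LT\}
\]
for a suitable $c_L\in(0,1)$. Therefore $P_{T^2}\mathbf 1_E\ge1/2$ on $M\cap B_{LT}(x_0)$. Since $P_{T^2}$ preserves integrals,
\[
\Hs^n\bigl(M\cap B_{LT}(x_0)\bigr)\le2\int_MP_{T^2}\mathbf 1_E=2\,\Hs^n(E).
\]
Lemma \ref{lem:radius}(3) now gives \eqref{eq:area}.

\smallskip
\noindent\emph{Step 4: the blow-up and its singular set.} Take normal coordinates at $x_0$ and dilate them by $1/T$. The rescaled metrics converge locally smoothly to the Euclidean one. Denote by $\hat M_k$, $\hat r_k$ and $\hat\omega_k$ the rescalings of $M$, $r/T$ and $T^{-a}\omega$. By \eqref{eq:area} and \eqref{eq:growth} we may pass to a subsequence along which $\hat M_k$ converges to a stationary integral varifold $V$ in $\R^{n+1}$, and $\hat\omega_k$ converges to a Radon measure $\omega_\infty$. By monotonicity, $\hat M_k$ converges locally to $\spt V$ in the Hausdorff sense.

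Let $Z$ be the closed set of points $y\in\R^{n+1}$ such that, along some subsequence, there are $y_k\in\hat M_k$ with $y_k\to y$ and $\hat r_k(y_k)\to0$. Let $y\in Z$ and $L>|y|+1$. Passing to the limit in \eqref{eq:local} yields
\[
\log\frac1s\le C_L+C\int_{\{|z|\le2L\}}\frac{d\omega_\infty(z)}{(s+|y-z|)^a}\qquad\text{for all }0<s<1 .
\]
Hence $\int_{\{|z|\le2L\}}|y-z|^{-a}\,d\omega_\infty(z)=\infty$. Since $a<n-1$, the upper $(n-1)$-dimensional density of $\omega_\infty$ at $y$ must be infinite. For a Radon measure this can only happen on an $\Hs^{n-1}$-null set. So $\Hs^{n-1}(Z)=0$.

Near a point of $\spt V\setminus Z$ the functions $\hat r_k$ are bounded below. By Lemma \ref{lem:radius}(1), $\hat M_k$ is there a single minimal graph of bounded slope, so the convergence is smooth and single-sheeted. Consequently $\sing V\subset Z$, and $V$ has density one almost everywhere. By the constancy theorem and Allard's theorem, the convergence is smooth and single-sheeted near every point of $\reg V$.

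\smallskip
\noindent\emph{Step 5: $\reg V$ is stable.} Suppose that some smooth normal section with compact support in $\reg V$ has negative second variation. Transplant it to $M$ and normalize it. We obtain positive numbers $\delta,\Lambda,L$, independent of $k$, and for large $k$ a section $\psi$ supported in $B_{LT}(x_0)$, with
\[
\|\psi\|_{L^2}=1,\qquad T^2Q(\psi,\psi)\le-\delta,\qquad T^2\|J\psi\|_{L^2}\le\Lambda .
\]
Write $\psi=\sum_j\alpha_j\varphi_j$ and $t_j=-T^2\lambda_j$. Then
\[
\sum_j\alpha_j^2=1,\qquad\sum_jt_j\alpha_j^2\ge\delta,\qquad\sum_jt_j^2\alpha_j^2\le\Lambda^2 .
\]
The indices with $t_j<\delta/4$ contribute at most $\delta/4$ to the middle sum, and so do those with $t_j>4\Lambda^2/\delta$. The set $I$ of the remaining indices therefore satisfies
\[
\sum_{j\in I}\alpha_j^2\ge\frac{\delta^2}{8\Lambda^2}.
\]
For $j\in I$ we have $T^2/\ell_j^2=T^2+t_j$, so that
\[
(1+4\Lambda^2/\delta)^{-1/2}\,T\le\ell_j\le2\delta^{-1/2}\,T .
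\]
By \eqref{eq:small}, for large $k$ this implies $\ell_j<\ell_{p+1}$, and hence $j\le p$. The Cauchy--Schwarz inequality gives $\alpha_j^2\le\int_{M\cap B_{LT}(x_0)}|\varphi_j|^2$. It follows that
\[
\omega(B_{LT}(x_0))\ge k\sum_{j\in I}\ell_j^{\,a}\alpha_j^2\ge k\,T^a\,(1+4\Lambda^2/\delta)^{-a/2}\,\frac{\delta^2}{8\Lambda^2}.
\]
For large $k$ this contradicts \eqref{eq:growth}. So $\reg V$ is stable.

By Theorem \ref{thm:wic}, $V$ has no singular points. Each component of its support is properly embedded in $\R^{n+1}$, hence complete and two-sided, and is a hyperplane by Theorem \ref{thm:bern}. Thus $\hat M_k$ converges locally smoothly, with one sheet, to a union of parallel hyperplanes.

\smallskip
\noindent\emph{Step 6: the contradiction.} The rescaled curvature tends to zero on compact sets, so $\varrho(x_0)\ge2T$ for large $k$. Hence $h(x_0)=T$, and there is a normal geodesic $\gamma:[0,T]\to N$ ending at $x_0$. After passing to a subsequence, its rescaling converges to a unit segment which leaves one of the hyperplanes orthogonally and ends at the origin. The origin lies on a different, parallel hyperplane.

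Let $\Sigma$ be the sheet of $M\cap B_{10T}(x_0)$ containing $\gamma(0)$, and let $u$ be the distance from $\Sigma$. For large $k$, the function $u$ is smooth near $\gamma$, on the side of $\Sigma$ which contains $\gamma$, and $u(\gamma(t))=t$. For $x\in M$ near $x_0$, the shortest geodesic from $\Sigma$ to $x$ is a normal geodesic. Therefore
\begin{equation}\label{eq:touch}
r\le u\ \text{ on $M$ near }x_0,\qquad r(x_0)=u(x_0)=T .
\end{equation}
Let $S(t)=\nabla^2u(\gamma(t))$ and $\theta=|\nabla^Mu|(x_0)$. The smooth convergence gives $T\sup|S|\to0$ and $\theta\to0$. Put $e=\int_0^T|S|^2dt$. Along $\gamma$ we have the Riccati equation $S'=-S^2-R(\cdot,\gamma')\gamma'$, and $\tr S(0)=0$ because $\Sigma$ is minimal. Hence
\[
\tr S(T)\le-e-\kappa T,\qquad |S(T)|\le|S(t)|+e+CT\quad(0\le t\le T).
\]
We average the second inequality in $t$. Since $eT\le1$ for large $k$, this gives
\[
|S(T)|\le2(e/T)^{1/2}+CT .
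\]
Now $\nabla^2u$ annihilates $\nabla u$, and the component of $\nu(x_0)$ orthogonal to $\nabla u$ has length $\theta$. As $M$ is minimal,
\[
\Delta_Mu(x_0)=\tr S(T)-\nabla^2u(\nu,\nu)\le-e-\kappa T+|S(T)|\,\theta^2 .
\]
Consequently, for large $k$,
\begin{equation}\label{eq:frankel}
\begin{aligned}
\Delta_M\log u\,(x_0)&\le-\frac eT-\kappa+2\Bigl(\frac eT\Bigr)^{1/2}\frac{\theta^2}{T}+C\theta^2-\frac{\theta^2}{T^2}\\
&\le-\kappa-\frac{\theta^2}{T^2}\bigl(1-\theta^2-CT^2\bigr)\le-\kappa .
\end{aligned}
\end{equation}

On the other hand, let $\eta:M\to[0,1]$ be a smooth cut-off function equal to $1$ near $x_0$ and supported where \eqref{eq:touch} holds. Set $f=\eta\log u$. Since $r\le1$, we have $f\ge\log r$ on all of $M$, with equality at $x_0$. So $f+U_0$ attains its minimum at $x_0$. Applying $P_\tau$, and using parts (1) and (3) of Lemma \ref{lem:kernel},
\[
P_\tau f(x_0)-f(x_0)\ge U_0(x_0)-U_\tau(x_0)\ge-C\tau\,\omega(M).
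\]
Divide by $\tau$ and let $\tau\to0$. By \eqref{eq:small} we get $\Delta_M\log u\,(x_0)\ge-C/k$. For large $k$ this contradicts \eqref{eq:frankel}, and the proposition is proved.
\end{proof}

From here on $\Gamma$ is fixed, and is absorbed in the constants $C$ and $c$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m_p>\min\{\Gamma^{-2},\tau_1^{a/2}\}$, the inequality holds because $\ell_{p+1}\le1$. Otherwise put $t=m_p^{1/a}$, so that $\ell_1\le t\le\sqrt{\tau_1}$. Let $x\in M$ be a point where $|A|$ is largest. Since $r\le1$ and $r|A|\le1$, inequality \eqref{eq:easy} gives $r(x)\le C\ell_1\le Ct$.

We combine Proposition \ref{prop:key} with Lemma \ref{lem:average}, for $\omega=\Gamma\,\mathfrak m_p$ and $\tau=t^2$. By Lemma \ref{lem:kernel}(2), $U^\omega_{t^2}\le C\Gamma m_p\,t^{-a}=C\Gamma$. Therefore
\[
\log\bigl(\ell_{p+1}/\Gamma\bigr)\le\min_M\,(\log r+U_0^\omega)\le\log(Ct)+C\Gamma .
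\]
Thus $\ell_{p+1}\le Ct$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
The lower bound in \eqref{eq:curv} follows from \eqref{eq:easy} and $\ell_1\le\ell_p$. Proposition \ref{prop:key} with $p=0$, followed by Corollary \ref{cor:ratio}, gives
\begin{equation}\label{eq:reach}
r\ge\Gamma^{-1}\ell_1\ge C^{-p}\ell_p\qquad\text{on }M .
\end{equation}
As $1+|A|\le2/r$, the upper bound follows.

For \eqref{eq:vol}, let $q$ be the largest integer in $[0,p-1]$ with $m_q\le\Gamma^{-2}$. By parts (1) and (2) of Lemma \ref{lem:kernel},
\[
\int_MU_0^{\mathfrak m_q}=\int_MP_{\tau_1}U_0^{\mathfrak m_q}\le\int_MU_{\tau_1}^{\mathfrak m_q}\le C\,\Hs^n(M).
\]
Hence $U_0^{\mathfrak m_q}\le2C$ on a set carrying at least half of the volume of $M$. On that set $r\ge c\,\ell_{q+1}$, by Proposition \ref{prop:key}. Lemma \ref{lem:radius}(3) then gives
\[
\Hs^n(M)\le C\,\ell_{q+1}^{-1}.
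\]
If $q=p-1$ we are done. If not, then $p\,\ell_{q+1}^{\,a}\ge m_{q+1}>\Gamma^{-2}$, and so $\ell_{q+1}^{-1}\le Cp^{1/a}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
On the set in question, \eqref{eq:reach} bounds $r$ below by a positive constant. By Lemma \ref{lem:radius}(1), each hypersurface is a single minimal graph of bounded slope in a ball of fixed radius about each of its points. Elliptic estimates show that every sequence has a subsequence converging smoothly, with one sheet, to an element of $\MM$. The eigenvalue $\lambda_p$ is continuous under such convergence, so the limit belongs to the same set.
\end{proof}

\begin{remark}\label{rem:models}
Two families of examples suggest that \eqref{eq:main} is attained, up to the constant, in two different ways. This discussion is heuristic and is not used above.
\begin{itemize}
\item Consider a doubling, such as those of \cite{KZ24}, in which two sheets are joined by $p$ catenoidal necks of size $\ell$. Balancing requires $p\,\ell^{\,n-2}\approx1$. One expects $p$ wavelengths of order $\ell$, followed by wavelengths of order one. This would match the first inequality of Corollary \ref{cor:ratio}.
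\item The hyperspheres of \cite{Hsi83} approach an unstable cone over a long range of scales. One expects a bounded number of wavelengths at each dyadic scale. This would match the second inequality.
\end{itemize}
\end{remark}

\end{document}
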